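# Dynamics of Charges and Calogero–Moser Systems: a Proof by One Residue Calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loutsenko showed that the roots of two polynomials evolving under the bilinear hypergeometric operator follow two independent Calogero(Sutherland)–Moser flows. We derive this theorem, together with its extension to arbitrary charges, from the residue theorem applied to one rational function. No sum over triples of particles, functional equation or division into cases is needed. A short proof of his classification of linear evolutions with two-body interactions is also given.

## I. Introduction

This note concerns the motion of $N$ charges $Q_1,\dots,Q_N\in\mathbb C$ according to

$$
\frac{dz_i}{dt}=v_i:=-2P(z_i)\sum_{j\ne i}\frac{Q_j}{z_i-z_j}-U_i(z_i),\qquad U_i:=U+\tfrac12Q_iP', \tag{1}
$$

$$
P(z)=A+Bz+Cz^2,\qquad U(z)=a+bz .
$$

Loutsenko [1] obtained (1) as the dynamics of roots of polynomials under a polylinear hypergeometric operator. Its fixed points are equilibria of Coulomb charges, or point vortices, in an external field. For $n$ charges $+1$ at points $x_i$ and $m$ charges $-1$ at points $y_i$ it becomes the bilinear dynamics

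$$
\begin{aligned}
\frac{dx_i}{dt}&=2P(x_i)\Big(-\sum_{j\ne i}\frac1{x_i-x_j}+\sum_{j}\frac1{x_i-y_j}\Big)-U(x_i)-\tfrac12P'(x_i),\\
\frac{dy_i}{dt}&=2P(y_i)\Big(\sum_{j\ne i}\frac1{y_i-y_j}-\sum_{j}\frac1{y_i-x_j}\Big)-U(y_i)+\tfrac12P'(y_i).
\end{aligned}\tag{2}
$$

The main theorem of [1] (Theorem 2 there) says that the two species in (2) satisfy independent second order equations of Calogero–Moser type. For $P=1$ and $n=m$, a decoupling of this kind goes back to Wojciechowski's Bäcklund transformation [2].

The proof in [1] differentiates (2) and reduces the resulting triple sums by a functional equation, with separate arguments for the three coefficients of $P$. The simplest route we know in the later literature combines two works:

- Kulkarni and Polychronakos [3], treating translation invariant interactions, use the gradient form of the equations to reduce the problem to computing the kinetic energy as a function of the positions.
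- Hallnäs and Langmann [4, Proposition 2.1] perform the quantum version of that computation for quadratic $P$ and arbitrary masses.

Both expand the squared velocities and remove the three-body part by symmetrization and a three-term identity. The two-body part then needs a further identity.

We keep the classical gradient argument used in [3] and dispense with this expansion. The energy of the $i$th charge is, up to a constant, the residue at $z_i$ of a single function $F$. The total energy is therefore read off at infinity. The couplings $Q_iQ_j(Q_i+Q_j)$, which cause the decoupling, appear directly in the residue.

Contour integrals cubic in the resolvent are familiar in collective field theory [5]. In particular, Abanov, Gromov and Kulkarni [6] write the Hamiltonian of the harmonic Calogero model as such an integral, although they prove the decoupling by the three-term identity. Residue arguments are also customary for kernel identities of difference operators, see e.g. [7]. The theorems below are Loutsenko's, and Lemma 1 is the classical counterpart of the identity in [4]. What we contribute is the proof.

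The note is arranged as follows. Section II contains the residue calculation, and section III deduces Theorems 2 and 3 of [1] from it. These two sections are the whole proof of the main theorem. Section IV is independent of them and proves the remaining Theorem 1 of [1]. No result of the cited papers is assumed.

## II. Energy of Charges as a Sum of Residues

We suppose that the $z_i$ are distinct and $P(z_i)\ne0$, as is necessary for the Hamiltonians to be defined. Introduce the following functions of the positions:

$$
K=\sum_i\frac{Q_iv_i^2}{2P(z_i)},\qquad
V=\sum_i\frac{Q_iU_i(z_i)^2}{2P(z_i)}+\sum_{i<j}Q_iQ_j(Q_i+Q_j)\frac{P(z_i)+P(z_j)}{(z_i-z_j)^2}. \tag{3}
$$

**Lemma 1.** *The difference $K-V$ does not depend on $z_1,\dots,z_N$.*

Proof: Let

$$
F=\tfrac23PR^3+UR^2-PRT,\qquad R(z)=\sum_j\frac{Q_j}{z-z_j},\qquad T(z)=\sum_j\frac{Q_j^2}{(z-z_j)^2}.
$$

Fix $i$ and put $\varepsilon=z-z_i$. Write $R=Q_i/\varepsilon+r(z)$ and $T=Q_i^2/\varepsilon^2+s(z)$, where $r$ and $s$ are the sums over $j\ne i$. Then

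$$
F=-\frac{Q_i^3P}{3\varepsilon^3}+\frac{Q_i^2(Pr+U)}{\varepsilon^2}+\frac{Q_i(2Pr^2+2Ur-Ps)}{\varepsilon}+(\text{regular at }z_i).
$$

Hence, with all functions evaluated at $z_i$,

$$
\operatorname{res}_{z_i}F=2Q_ir(Pr+U_i)+Q_iP\,(Q_ir'-s)+c_i,\qquad c_i:=Q_i^2U'-\tfrac16Q_i^3P''.
$$

Since $v_i=-(2Pr+U_i)$, the definitions of $r$ and $s$ turn this into

$$
\operatorname{res}_{z_i}F=\frac{Q_i\,(v_i^2-U_i^2)}{2P}-P\sum_{j\ne i}\frac{Q_iQ_j(Q_i+Q_j)}{(z_i-z_j)^2}+c_i .
$$

Summing over $i$ gives

$$
\sum_i\operatorname{res}_{z_i}F=K-V+\sum_ic_i. \tag{4}
$$

The $c_i$ are constants, because $U'$ and $P''$ are. The left side of (4) is the coefficient of $1/z$ in $F$ at infinity. There $R=\mu/z+O(z^{-2})$ and $T=\nu/z^2+O(z^{-3})$, with $\mu=\sum Q_j$ and $\nu=\sum Q_j^2$. So this coefficient is the constant $\frac23C\mu^3+b\mu^2-C\mu\nu$. ∎

## III. Bilinear and Polylinear Evolution, Related Hamiltonian Systems

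As in [1], we use Newtonian coordinates $\phi_i$ defined locally by $d\phi_i=dz_i/\sqrt{P(z_i)}$, with any branch of the root near each $z_i$. In the case (2), we write $\phi_i$ for the coordinate of $x_i$ and $\theta_i$ for that of $y_i$.

**Theorem 1** (the main theorem, [1, Theorem 2]). *Every solution of (2) is a trajectory of the Hamiltonian $H_++H_-$, where*

$$
H_+=\sum_{i=1}^n\frac{\dot x_i^2}{2P(x_i)}-V_+(x),\qquad H_-=-\sum_{i=1}^m\frac{\dot y_i^2}{2P(y_i)}+V_-(y),
$$

$$
V_\pm(z)=2\sum_{i<j}\frac{P(z_i)+P(z_j)}{(z_i-z_j)^2}+\frac12\sum_i\frac{U_\pm(z_i)^2}{P(z_i)},\qquad U_\pm=U\pm\tfrac12P'.
$$

*That is, (2) implies the two independent systems*

$$
\frac{d^2\phi_i}{dt^2}=\frac{\partial V_+}{\partial\phi_i},\qquad \frac{d^2\theta_i}{dt^2}=\frac{\partial V_-}{\partial\theta_i}. \tag{5}
$$

We prove it together with its version for arbitrary charges, which is stated in [1] with the proof omitted.

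**Theorem 2** ([1, Theorem 3]). *Every solution of (1) is a trajectory of the Hamiltonian $\sum_i Q_i\dot z_i^2/(2P(z_i))-V$, with $V$ given by (3). That is, (1) implies*

$$
Q_i\frac{d^2\phi_i}{dt^2}=\frac{\partial V}{\partial\phi_i}. \tag{6}
$$

Proof of Theorems 1 and 2: System (1) reads $\dot\phi_i=f_i:=v_i/\sqrt{P(z_i)}$, and $K=\frac12\sum Q_jf_j^2$. For $j\ne i$, the quantity

$$
Q_i\frac{\partial f_i}{\partial\phi_j}=-2Q_iQ_j\frac{\sqrt{P(z_i)}\sqrt{P(z_j)}}{(z_i-z_j)^2}
$$

is symmetric in $i$ and $j$. Therefore

$$
Q_i\ddot\phi_i=\sum_jQ_i\frac{\partial f_i}{\partial\phi_j}f_j=\sum_jQ_j\frac{\partial f_j}{\partial\phi_i}f_j=\frac{\partial K}{\partial\phi_i}. \tag{7}
$$

By Lemma 1 we may replace $K$ with $V$, which gives (6).

If all charges are $\pm1$, then $Q_iQ_j(Q_i+Q_j)$ equals $2$ for two positive charges, $-2$ for two negative ones, and $0$ for a mixed pair. Thus $V=V_+(x)-V_-(y)$, and (6) is (5). ∎

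**Remark.** Formulas (4) and (7) hold for polynomials $P$ and $U$ of any degree, so the same calculation decouples the elliptic case. In (2), let $P$ be quartic with leading coefficient $E$, and let $U$ be cubic with leading coefficient $d=-2(n-m)E$.

Put $\mu_k=\sum Q_jz_j^k$ and $\nu_k=\sum Q_j^2z_j^k$. At infinity,

$$
R=\sum_{k\ge0}\mu_kz^{-k-1},\qquad T=\sum_{k\ge0}(k+1)\nu_kz^{-k-2}.
$$

Up to an affine function of $\mu_1,\mu_2,\nu_1,\nu_2$, the coefficient of $1/z$ in $F$ is then

$$
(2E\mu_0+d)\mu_1^2-2E\mu_1\nu_1=-2E\Big(\sum x_i\Big)^2+2E\Big(\sum y_i\Big)^2 .
$$

By (4), $K$ is again a function of $x$ plus a function of $y$. By (7), each species obeys closed Newton equations. The case $m=0$ is the setting of [1, Proposition 1], and the quantum counterpart is due to Langmann and Takemura [8].

## IV. Linear Evolution

Let $L$ be a linear operator on the space of polynomials of degree at most $n$, where $n>2$. The equation $dp/dt=L[p]$ moves the roots $z_1,\dots,z_n$ of $p$, which we take to be distinct. The motion has *two-body interactions* if

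$$
\dot z_i=\sum_{j\ne i}w(z_i,z_j)+u(z_i)
$$

for some functions $w$ and $u$. In this section $P$ and $U$ are allowed higher degrees.

**Theorem 3** ([1, Theorem 1]). *The motion has two-body interactions if and only if*

$$
L=P\frac{d^2}{dz^2}+U\frac d{dz}-\frac n2U'-\frac{n(n-1)}6P''+\mathrm{const}, \tag{8}
$$

$$
P=A+Bz+Cz^2+Dz^3+Ez^4,\qquad U=a+bz+cz^2-2(n-1)Ez^3 .
$$

*In that case $\dot z_i=-2P(z_i)\sum_{j\ne i}(z_i-z_j)^{-1}-U(z_i)$.*

**Remark.** The operators (8) are the well-known quasi-exactly solvable ones [9]. Their description is derived below for completeness.

Proof: Write $L=\sum_{k=0}^nA_k(z)\,d^k/dz^k$, where the polynomials $A_k$ are found successively from $L[1],L[z],\dots,L[z^n]$. Put $t_j=1/(z_i-z_j)$. Then

$$
p(z_i+\varepsilon)=p'(z_i)\,\varepsilon\prod_{j\ne i}(1+\varepsilon t_j).
$$

Differentiating $p(z_i(t),t)=0$, we get

$$
\dot z_i=-\frac{L[p](z_i)}{p'(z_i)}=-\sum_{k=1}^nk!\,A_k(z_i)\,e_{k-1},
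$$

where $e_k$ are the elementary symmetric polynomials in the $t_j$. For fixed $z_i$, the $t_j$ are independent variables. A polynomial in them is a sum of functions of one variable exactly when it has no mixed monomials. So the interactions are two-body if and only if $A_k=0$ for all $k\ge3$. With $P=A_2$ and $U=A_1$, the velocity is then as stated.

It remains to find when $L=P\,d^2/dz^2+U\,d/dz+G$ preserves our space. The space is spanned by the powers $(z-\xi)^n$, $\xi\in\mathbb C$, and

$$
L[(z-\xi)^n]=(z-\xi)^{n-2}\big\{n(n-1)P+n(z-\xi)U+(z-\xi)^2G\big\}.
$$

The braces must have degree at most two in $z$ for every $\xi$. Equivalently, this must hold for each of

$$
G,\qquad nU+2zG,\qquad n(n-1)P+nzU+z^2G .
$$

Hence $G=g_0+g_1z+g_2z^2$, $\deg U\le3$ and $\deg P\le4$. If $d$ is the cubic coefficient of $U$, the remaining conditions are

$$
nd+2g_2=0,\qquad n(n-1)E+nd+g_2=0,\qquad n(n-1)D+nc+g_1=0 .
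$$

They give $d=-2(n-1)E$, $g_2=n(n-1)E$ and $g_1=-nc-n(n-1)D$, which is (8). ∎

## V. Conclusions and Open Questions

The embedding of (1) in a Hamiltonian flow, and its splitting for charges $\pm1$, follow from one residue and the symmetry used in (7). The argument is the same for all root systems occurring in [1]. Through (4), it also gives the value of the Hamiltonian on every solution of (1):

$$
K-V=b(\mu^2-\nu)+\frac C3\Big(2\mu^3-3\mu\nu+\sum_iQ_i^3\Big).
$$

We have not addressed the two conjectures of [1], on integrability for charges $1$ and $-\Lambda$ and on the polynomial solutions of the bilinear hypergeometric equation. In connection with the first, one may ask whether residues of expressions of higher degree in $R$ produce further integrals of motion.
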